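\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Ket}[1]{\vert #1\rangle}
\newcommand{\Bra}[1]{\langle #1\vert}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Imag}{\mathrm{Im}\,}

\title{Causal and Covariant Description of the Delayed Choice\\
in the Projection Evolution Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When time is an observable, the wave function of a photon extends in time
and can overlap with a device which is switched on late. Góźdź, Góźdź and
Lider used this overlap to explain the delayed-choice experiment without
retrocausality, modelling the free motion by a rigid shift in two dimensions.
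In this paper we determine for which dynamics the explanation is valid. We
bound the effect of a choice by the overlap inside the causal past of the
detector, and show that the bound holds for all setups exactly when the
evolution steps are retarded. Our main result is the complete list of Poincaré
covariant retarded steps in four dimensions, stochastic ones included: their
evolution operators are bounded analytic functions of the mass. Such a step
either leaves the spacetime wave function unchanged or absorbs spacelike
momenta. We solve the Mach-Zehnder interferometer for the resulting free
motion and recover the earlier probabilities as a short-wavelength limit. We
also find the optimal transmission over long times and the loss caused by a
sudden choice.
\end{abstract}

\noindent\textbf{Keywords:} quantum time; projection evolution model; delayed
choice; causality; Poincaré covariance

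%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In ordinary quantum mechanics the state is found by integrating the equation
\begin{equation}
  i\,\partial_t\psi(t)=H(t)\,\psi(t)
  \label{eq:Sch}
\end{equation}
forwards from some initial moment; we use the units $\hbar=c=1$. A change of
the Hamiltonian after a given time cannot alter anything that was registered
before it. This protection is lost when time becomes an observable. The state
is then a function on spacetime, and a single step of the evolution acts on its
early and late parts together. The absence of signals into the past becomes a
property of the dynamics, which has to be proved.

A natural test is Wheeler's delayed-choice experiment \cite{Wheeler}, in which
an interferometer is reconfigured while the photon is inside. It was realized
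by Jacques \textit{et al.} \cite{Jacques} and by many other groups \cite{Ma}.
Long \textit{et al.} \cite{Long} considered a beamsplitter inserted during the
passage of the wave packet. Recently Góźdź, Góźdź and Lider \cite{GGL}
described the experiment in the projection evolution (PEv) model \cite{PEv}.
They expressed the detection probabilities by the overlap of the photon with
the spacetime regions occupied by the beamsplitters, and concluded that
retrocausality is not needed. Their free motion is a prescribed shift along one
light ray. Whether the conclusion extends to a relativistic quantum law of
motion was not examined, and it is not automatic, because the general PEv
formalism allows classical causality to be broken \cite{PEvArxiv}.

Several neighbouring questions have been studied. Chaves, Lemos and Pienaar
\cite{Chaves} and Kam and Wong \cite{Kam} analysed the causal structure of the
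delayed choice with parametric time. Baumann and Lock \cite{Baumann} discussed
interventions in the Page-Wootters formalism. Hegerfeldt \cite{Hegerfeldt},
Sorkin \cite{Sorkin}, and Eckstein \textit{et al.} \cite{Eckstein} connected
the spreading of wave packets and ideal measurements with violations of
causality. The relation between causality and analyticity for a single
translation invariant operator is classical \cite{Foures}, and the analytic
structure of Lorentz invariant retarded operators is known from the nonlocal
field theory \cite{Saravani}. A stochastic step, however, can be covariant
although none of its operators is invariant. Matsumura \cite{Matsumura}
constructed such maps for a particle of fixed mass and parametric time. We are
not aware of a classification of the causal ones for spacetime wave functions.

In this work we give this classification and use it to put the result of
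Ref.~\cite{GGL} on a covariant and exactly causal footing. We assume neither
unitarity, nor conservation of momentum, nor positivity of energy. As in
Ref.~\cite{GGL}, we follow one particle, neglect its polarization, and represent
the arms of the interferometer by orthogonal channels.

In Sec.~\ref{sec:PEv} we derive the overlap bound \eqref{eq:overlap} and the
necessary and sufficient condition for it. In Sec.~\ref{sec:free} we find all
covariant steps which fulfil this condition, Eq.~\eqref{eq:class}. The
interferometer is solved in Sec.~\ref{sec:MZ}. In Sec.~\ref{sec:disc} we compare
the lossless and the absorbing evolutions and work out a few examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The projection evolution}
\label{sec:PEv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The state space of a particle with $n<\infty$ channels is
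$\K=L^2(\R^4,d^4x)\otimes\Cx^n$, where $x=(t,\vec x)$. We write
$p\cdot x=p_0t-\vec p\cdot\vec x$ and
\begin{equation}
  \tilde\Psi(p)=\frac{1}{(2\pi)^2}\int d^4x\,e^{ip\cdot x}\,\Psi(x).
\end{equation}
The translation $\hat T(a)\Psi(x)=\Psi(x-a)$ multiplies $\tilde\Psi$ by
$e^{ip\cdot a}$. The projection onto a spacetime region $\Omega$ is denoted by
$P(\Omega)$, and $J^+(\Omega)$ and $J^-(\Omega)$ are the causal future and the
causal past of this region.

A step of the evolution is a countable family of operators $\E_\nu$, one for
each random alternative, such that
\begin{equation}
  \sum_\nu \E_\nu^\dagger\E_\nu\le 1 .
  \label{eq:step}
\end{equation}
The alternative $\nu$ occurs with the probability $\|\E_\nu\Psi\|^2$, and with
the remaining probability the particle is absorbed. If \eqref{eq:step} is an
equality we call the step lossless. Continuous alternatives are covered too,
since our conditions will involve only the averaged map
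$\rho\mapsto\sum_\nu\E_\nu\rho\,\E_\nu^\dagger$, which always has a countable
Kraus form \cite{Kraus}.

It is convenient to collect the alternatives in one contraction,
\begin{equation}
  V:\K\to\K\otimes\ell^2,\qquad V\Psi=\sum_\nu\E_\nu\Psi\otimes e_\nu ,
  \label{eq:V}
\end{equation}
where the $e_\nu$ are orthonormal. After the steps $\tau_1,\dots,\tau_j$ a
normalized state $\Psi_0$ becomes $\Psi_j=V_j\cdots V_1\Psi_0$, each step adding
its own factor $\ell^2$. If the last step is $\tau_N$, a detector which watches
the channel $k$ in a closed region $D$ clicks with the probability
\begin{equation}
  \Prob(D,k)=\big\|\big(P(D)\otimes\Ket{k}\Bra{k}\big)\Psi_N\big\|^2 .
  \label{eq:prob}
\end{equation}
We do not condition on the survival of the particle, as this would be a
post-selection.

A \emph{device} is a step with a single operator, which multiplies $\Psi(x)$ by
a measurable $n\times n$ matrix $G(x)$ with $\|G(x)\|\le1$. Beamsplitters, phase
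plates and shutters are of this form, whether they are switched suddenly or
smoothly. We call a step \emph{retarded} if, for every compact set $K$, each
$\E_\nu$ maps the functions supported in $K$ to functions supported in $J^+(K)$.
All devices are retarded, and so are the shifts used in Ref.~\cite{GGL}.

Let $Q=P(J^-(D))$. If a compact set $K$ does not meet $J^-(D)$, then neither does
$J^+(K)$. The functions supported in such sets are dense in the range of $1-Q$,
so every retarded step obeys
\begin{equation}
  QV=QVQ .
  \label{eq:QVQ}
\end{equation}

We now compare two runs with the same initial state. They consist of the same
retarded steps, except that for $j$ in some set $\mathcal C$ the device $G_j$ is
replaced by $G_j'$. The two matrices differ only in a region $\Omega_j$, in which
the choice takes effect. We put
\begin{equation}
  b_j=\sup_x\|G_j'(x)-G_j(x)\|,\qquad
  w_j=\big\|P\big(\Omega_j\cap J^-(D)\big)\Psi_{j-1}\big\|^2 .
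\end{equation}
Thus $w_j$ is the overlap of the particle, in the first run, with that part of
the device which lies in the past of the detector. From
$\Psi_j'-\Psi_j=V_j'(\Psi'_{j-1}-\Psi_{j-1})+(V_j'-V_j)\Psi_{j-1}$ and
Eq.~\eqref{eq:QVQ} we get
\begin{equation}
  \|Q(\Psi_j'-\Psi_j)\|\le\|Q(\Psi_{j-1}'-\Psi_{j-1})\|+b_j\sqrt{w_j},
\end{equation}
where the last term is absent for $j\notin\mathcal C$. Summation over the steps
gives
\begin{equation}
  \Big|\sqrt{\Prob'(D,k)}-\sqrt{\Prob(D,k)}\Big|
  \le\sum_{j\in\mathcal C}b_j\sqrt{w_j}.
  \label{eq:overlap}
\end{equation}
This is the hybrid argument of Bennett \textit{et al.} \cite{BBBV}, restricted to
the past of the detector. The bound says that a choice has no effect without an
overlap, and that a choice outside $J^-(D)$ has no effect however wide the
particle is in time. The equality is reached when a shutter covers the whole
support of a one-channel state and the detector watches this support.

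Suppose, on the other hand, that some step is not retarded. Then there are a
state $\Psi$ supported in a compact set $K$, a compact set $D$ disjoint from
$J^+(K)$, and an index $\nu$, for which $P(D)\E_\nu\Psi\ne0$. A shutter placed on
$K$ before this step changes a positive probability $\Prob(D,k)$ to zero,
although $K\cap J^-(D)$ is empty. Therefore \emph{a collection of steps obeys
the overlap bound \eqref{eq:overlap} for all states, devices and detectors if
and only if each of the steps is retarded.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The free evolution}
\label{sec:free}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A shift by a fixed vector moves all states in the same direction, whatever their
momenta. A law of motion in empty space should not contain such a vector. Let
$U(a,\Lambda)\Psi(x)=\Psi(\Lambda^{-1}(x-a))$ be the action of the proper
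orthochronous Poincaré group. We call a step \emph{covariant} if
\begin{equation}
  \sum_\nu\E_\nu U\rho\,U^\dagger\E_\nu^\dagger
  =U\Big(\sum_\nu\E_\nu\rho\,\E_\nu^\dagger\Big)U^\dagger
  \label{eq:cov}
\end{equation}
for all $U=U(a,\Lambda)$ and all density operators $\rho$. About causality we
assume only that, in one frame, a shutter acting at $t>0$ does not influence the
detectors at $t\le0$. By the argument of Sec.~\ref{sec:PEv} this means
\begin{equation}
  P(t\le0)\,\E_\nu\,P(t>0)=0\qquad\text{for all }\nu .
  \label{eq:cut}
\end{equation}
Every retarded step has this property. We are going to solve
Eqs.~\eqref{eq:cov} and \eqref{eq:cut}.

Let $\Cx_+$ be the open upper half-plane, $H^2$ its Hardy space, and $H^\infty$
the space of bounded analytic functions on $\Cx_+$. The elements of both spaces
are identified with their nontangential boundary values. We use the following
standard facts \cite{Garnett}.
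\begin{itemize}
\item[(H1)] A function in $L^2(\R,dt)$ vanishes for $t<0$ if and only if its
  Fourier transform is in $H^2$.
\item[(H2)] A bounded function $f$ on $\R$ is in $H^\infty$ if and only if
  $f(\zeta)/(\zeta+i)$ is in $H^2$. Its values in $\Cx_+$ are then given by the
  Poisson integral.
\item[(H3)] A function in $H^\infty$ which vanishes on a subset of $\R$ of
  positive measure is zero.
\item[(H4)] A nonnegative harmonic function on $\Cx_+$ which tends to zero at
  every real point equals $c\,\Imag z$ with $c\ge0$.
\end{itemize}

The first task is to turn Eq.~\eqref{eq:cov} into a condition on $V$. This is
the covariant Stinespring construction \cite{Scutaru,Matsumura}, which we recall.
Let $\Hs\subset\ell^2$ be the smallest closed subspace with
$V\K\subset\K\otimes\Hs$. The vectors $(A\otimes1)V\Psi$, with $A$ a bounded
operator on $\K$, span a dense subspace of $\K\otimes\Hs$. By Eq.~\eqref{eq:cov}
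the assignment
\begin{equation}
  (A\otimes1)V\Psi\;\longmapsto\;(AU^\dagger\otimes1)VU\Psi
  \label{eq:assign}
\end{equation}
preserves scalar products. It extends to a unitary operator which commutes with
all $A\otimes1$, and thus has the form $1\otimes R(a,\Lambda)$. Consequently
\begin{equation}
  VU(a,\Lambda)=\big(U(a,\Lambda)\otimes R(a,\Lambda)\big)V .
  \label{eq:inter}
\end{equation}
This equation determines $R$ uniquely, so $R$ is a unitary representation of the
Poincaré group. It is strongly continuous, because the right-hand side of
\eqref{eq:assign} is continuous in $(a,\Lambda)$. From now on $R$ acts on
$\Cx^n\otimes\Hs$, trivially on the first factor, and $R(\Lambda)=R(0,\Lambda)$.

The operators $R(a,1)$ describe the four-momentum which the particle may exchange
during the step. We remove this exchange by defining
\begin{equation}
  (W\Psi)(x)=R(-x,1)\,(V\Psi)(x).
  \label{eq:W}
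\end{equation}
The functions $W\Psi$ and $V\Psi$ have the same norm at every point, so $W$ is a
contraction and inherits the property \eqref{eq:cut}. For
$x'=\Lambda^{-1}(x-a)$ the group law gives
$R(-x,1)R(a,\Lambda)=R(\Lambda)R(-x',1)$, and Eq.~\eqref{eq:inter} becomes
$WU(a,\Lambda)=(U(a,\Lambda)\otimes R(\Lambda))W$. In particular $W$ commutes
with translations. It therefore multiplies $\tilde\Psi(p)$ by a Borel family of
contractions $L(p):\Cx^n\to\Cx^n\otimes\Hs$, and
\begin{equation}
  L(\Lambda p)=R(\Lambda)L(p)
  \label{eq:L}
\end{equation}
for each $\Lambda$ and almost all $p$. By the Fubini theorem almost every $p$ is
\emph{regular}, by which we mean that \eqref{eq:L} holds at $p$ for almost all
$\Lambda$. Let $p$ be regular and let a Lorentz transformation $h$ leave it
fixed. We can choose $\Lambda$ so that \eqref{eq:L} holds both for $\Lambda$ and
for $\Lambda h$. The left-hand sides coincide, hence
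\begin{equation}
  R(h)L(p)=L(p).
  \label{eq:stab}
\end{equation}

Next we consider a regular spacelike momentum. It is left fixed by a
one-parameter group of boosts $h_\beta$, so by \eqref{eq:stab} these boosts fix
every vector $v$ in the range of $L(p)$. We apply Mautner's argument
\cite{Mautner}. For any element $\sigma$ of the Poincaré group unitarity gives
\begin{equation}
  \|R(\sigma)v-v\|=\|R(h_\beta\,\sigma\,h_\beta^{-1})v-v\| .
  \label{eq:Mautner}
\end{equation}
In a suitable frame $h_\beta$ is represented in $SL(2,\Cx)$ by
$\mathrm{diag}(e^{\beta/2},e^{-\beta/2})$. If $\sigma$ is an upper or a lower
triangular matrix with unit diagonal, then $h_\beta\sigma h_\beta^{-1}$ tends to
the identity for $\beta\to-\infty$ or for $\beta\to+\infty$. Thus $R(\sigma)v=v$.
These matrices generate $SL(2,\Cx)$, so $v$ is Lorentz invariant. We may now use
\eqref{eq:Mautner} with boosts in any direction. Every null translation is
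contracted to the identity by some of them, and null vectors span $\R^4$, so $v$
is translation invariant as well. Hence for almost all spacelike $p$ the range of
$L(p)$ lies in the subspace $\Hs_0\subset\Cx^n\otimes\Hs$ of Poincaré invariant
vectors.

For a timelike momentum the stabilizer is compact and this reasoning is not
available. Here we need causality. Take unit vectors $\xi\in\Cx^n$ and
$v\in\Cx^n\otimes\ell^2$, and put $\lambda(p)=\Bra{v}L(p)\Ket{\xi}$. With
$\theta$ denoting the unit step, the function
$\theta(t)e^{-t-|\vec x|^2}\xi$ has the Fourier transform proportional to
$e^{-|\vec p|^2/4}\xi/(p_0+i)$. Its image under $W$ vanishes for $t<0$. By (H1)
and (H2),
\begin{equation}
  \lambda(\,\cdot\,,\vec p\,)\in H^\infty\qquad\text{for almost all }\vec p .
  \label{eq:Hinf}
\end{equation}
If $v$ is orthogonal to $\Hs_0$, this function vanishes almost everywhere on the
interval $|p_0|<|\vec p|$, and by (H3) it vanishes identically. Letting $v$ and
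$\xi$ run over countable bases, we find that the range of $L(p)$ lies in $\Hs_0$
for almost all momenta, timelike ones included. It follows from
Eq.~\eqref{eq:W} that $V=W$, and from Eq.~\eqref{eq:L} that $L(\Lambda p)=L(p)$.
In other words, each $\E_\nu$ separately is a Lorentz invariant function of the
momentum.

It remains to find these functions. Off the light cone, the orbits of the Lorentz
group are labelled by the mass
\begin{equation}
  m(p)=\begin{cases}
    \mathrm{sgn}(p_0)\sqrt{p\cdot p}, & p\cdot p>0,\\[2pt]
    i\sqrt{-p\cdot p}, & p\cdot p<0 .
  \end{cases}
  \label{eq:m}
\end{equation}
Since $L$ is almost everywhere constant on almost every orbit,
$\lambda(p)=f(m(p))$ with a measurable $f$. For $|\vec p|=r$ the mass is the
boundary value at $\zeta=p_0$ of
\begin{equation}
  m_r(\zeta)=\sqrt{\zeta^2-r^2},\qquad \Imag m_r>0 .
\end{equation}
This function maps $\Cx_+$ conformally onto the slit half-plane
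$S_r=\Cx_+\setminus i(0,r]$. It continues conformally across the half-lines
$|p_0|>r$, which it maps onto $\R\setminus\{0\}$. By \eqref{eq:Hinf}, for almost
every $r>0$ there is $F_r\in H^\infty$, bounded by one, with the boundary values
$f\circ m_r$. Let $r<r'$ be two such numbers. The functions
$F_r\circ m_r^{-1}\circ m_{r'}$ and $F_{r'}$ belong to $H^\infty$ and have the
same boundary values for $|p_0|>r'$, so they are equal by (H3). The functions
$F_r\circ m_r^{-1}$ therefore agree on their common domains. As $r\to0$ the sets
$S_r$ fill $\Cx_+$, and we obtain a single $g\in H^\infty$ with
$F_r=g\circ m_r$. Passing to the boundary gives $\lambda(p)=g(m(p))$ for almost
all $p$, both timelike and spacelike.

We apply this to all matrix elements of all $\E_\nu$. Denoting by $\hat m$ the
multiplication of $\tilde\Psi(p)$ by $m(p)$, we arrive at
\begin{equation}
  \E_\nu=g_\nu(\hat m),\qquad
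  \sum_\nu g_\nu(z)^\dagger g_\nu(z)\le1\quad\text{for }z\in\Cx_+ ,
  \label{eq:class}
\end{equation}
where the $g_\nu$ are analytic $n\times n$ matrix functions on $\Cx_+$. The
inequality holds almost everywhere on the real axis by \eqref{eq:step}. It passes
to $\Cx_+$ by the Poisson formula and the convexity of the squared norm.

Conversely, any such functions define a step, and its operators commute with all
$U(a,\Lambda)$. Because $g_\nu\circ m_r\in H^\infty$, fact (H1) shows that the
convolution kernel of $\E_\nu$, which is a tempered distribution, is supported in
$t\ge0$. The kernel is Lorentz invariant, so the same is true in every frame. Its
support thus lies in the closed forward light cone, and the step is retarded. We
have proved our main result: \emph{for a covariant step the condition
\eqref{eq:cut}, retardation, and the representation \eqref{eq:class} are
equivalent, and every family \eqref{eq:class} is a covariant step.} In particular,
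such a step transfers no momentum, and the probabilities of its alternatives
depend on the momentum only through the mass.

Analyticity ties the two kinds of momenta together. For a unit vector
$\xi\in\Cx^n$ let $\mathbf g(z)=\sum_\nu g_\nu(z)\xi\otimes e_\nu$, so that
$\|\mathbf g(m(p))\|^2$ is the survival probability at the momentum $p$. By (H2),
$\mathbf g(iy)$ is the mean value of $\mathbf g(m)$ over the Cauchy distribution
of width $y$. The formula for the variance then gives the sum rule
\begin{equation}
  1-\|\mathbf g(iy)\|^2=\frac1\pi\int_\R\frac{y\,dm}{m^2+y^2}
  \Big[1-\|\mathbf g(m)\|^2+\|\mathbf g(m)-\mathbf g(iy)\|^2\Big],\qquad y>0 .
  \label{eq:sum}
\end{equation}
The absorption of a spacelike component equals the mean absorption of the
timelike ones plus the variance of their amplitudes.

We can now single out the free motion. Let it be described by covariant retarded
steps $\E(s)=g_s(\hat m)$, $s\ge0$, each with one operator which acts in the same
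way in all channels. We require that $\E(s)\E(s')=\E(s+s')$, that timelike
components are not absorbed, and that $g_s$ is continuous on the real axis. Since
$g_s=(g_{s/N})^N$, a zero of $g_s$ in $\Cx_+$ would have the order at least $N$
for every $N$, so there are no zeros. By (H2) the function $g_s$ is continuous up
to the real axis, where $|g_s|=1$. Then (H4) gives $-\ln|g_s(z)|=c(s)\,\Imag z$.
The function $c(s)$ is additive and nonnegative, hence linear. Apart from the
trivial case $c=0$, an overall phase, and the unit of $s$, \emph{the only
solution is}
\begin{equation}
  \E(s)=e^{is\hat m}.
  \label{eq:free}
\end{equation}
Its generator is a retarded square root of the wave operator. Such roots are
well known, see Ref.~\cite{Enciso}; the point here is that this one is forced by
covariance and causality.

The identity $2(\Imag\sqrt w)^2=|w|-\mathrm{Re}\,w$ and the triangle inequality
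imply $\Imag m_r(\zeta)\ge\Imag\zeta$. Therefore $e^{is(m_r(\zeta)-\zeta)}$ is in
$H^\infty$, and by (H1)
\begin{equation}
  P(t\le t_*)\,\E(s)=P(t\le t_*)\,\E(s)\,P(t\le t_*-s)
  \label{eq:delay}
\end{equation}
for all $t_*$. Every state is delayed by at least $s$, whatever the sign of its
temporal momentum.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Mach-Zehnder interferometer}
\label{sec:MZ}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We set $n=2$ and take the optical elements from Ref.~\cite{GGL}. The beamsplitter
BS$_\ell$, $\ell=1,2$, acts as the matrix $\hat B_\ell$ inside a measurable region
$\Omega_\ell$ and as the identity outside it. The mirrors act everywhere as
$\hat M$. The matrices are
\begin{equation}
  \hat B_1=\hat B_2^{-1}=\frac1{\sqrt2}
  \begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad
  \hat M=\begin{pmatrix}e^{i\kappa_1}&0\\0&e^{i\kappa_2}\end{pmatrix}.
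\end{equation}
The particle starts in the state $\psi\otimes\Ket1$. It is carried by $\E(s_1)$
to BS$_1$, by $\E(s_2)$ past the mirrors to BS$_2$, and by $\E(s_3)$ to the
detectors. The position of the mirrors does not matter, as $\hat M$ commutes with
$\E(s)$.

Let $P_\ell^1=P(\Omega_\ell)$ and $P_\ell^0=1-P(\Omega_\ell)$. The four amplitudes
for meeting or missing the beamsplitters are
\begin{equation}
  A_{ab}=\E(s_3)\,P_2^b\,\E(s_2)\,P_1^a\,\E(s_1)\,\psi,\qquad a,b\in\{0,1\},
\end{equation}
and the final state is
$\sum_{a,b}A_{ab}\otimes(\hat B_2)^b\hat M(\hat B_1)^a\Ket1$. With
$\kappa=\kappa_2-\kappa_1$, the detection densities in the two channels are
exactly
\begin{align}
  \varrho_1(x)&=\Big|A_{00}+\frac{A_{10}+A_{01}}{\sqrt2}
     +\frac{e^{i\kappa}+1}{2}A_{11}\Big|^2,\label{eq:rho1}\\
  \varrho_2(x)&=\Big|\frac{e^{i\kappa}A_{10}-A_{01}}{\sqrt2}
     +\frac{e^{i\kappa}-1}{2}A_{11}\Big|^2.\label{eq:rho2}
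\end{align}
All the steps are retarded, so these densities obey the bound \eqref{eq:overlap}.
If the operators $\E(s_j)$ are replaced by shifts, the four amplitudes live on
disjoint sets and the cross terms disappear. One is left with $|\psi|^2$, shifted
and multiplied by four characteristic functions with constant weights, which is
the result of Ref.~\cite{GGL}. In Eqs.~\eqref{eq:rho1} and \eqref{eq:rho2} the
alternatives can also interfere.

To estimate the difference we write $\psi(x)=e^{-i\mu u\cdot x}\gamma(x)$. Here
$\gamma$ is a normalized envelope, $u$ is a future-directed vector with
$u\cdot u=1$, and $\mu>0$. Put $p=\mu u+q$ and work in the rest frame of $u$, with
$|q|^2=q_0^2+|\vec q|^2$. From Eq.~\eqref{eq:m} we have $m^2-p_0^2=-|\vec q|^2$ and
$|m+p_0|\ge\max(|p_0|,|\vec q|)$. Hence
\begin{equation}
  |m(p)-p\cdot u|\le\frac{|\vec q|^2}{\max(|\mu+q_0|,|\vec q|)}
  \le\frac{2|q|^2}{\mu},
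\end{equation}
where we use the first entry of the maximum for $|q|\le\mu/2$ and the second one
otherwise. In the closed upper half-plane
$|e^{iz}-e^{iz'}|\le\min(2,|z-z'|)$, so that
\begin{equation}
  \big|e^{ism(p)}-e^{isp\cdot u}\big|\le2\min\big(1,s|q|^2/\mu\big).
  \label{eq:mult}
\end{equation}
Thus $\E(s)$ is close to the shift $\hat T(su)$, and $s$ has the meaning of the
proper time. The direction of the motion is now set by the state.

Let $\varrho_k^{\rm sh}$ be the densities calculated with the shifts
$\hat T(s_ju)$. In that calculation the state before the $j$th flight is, up to a
constant phase, $e^{-i\mu u\cdot x}\phi_j(x)$, where the two-component envelope
$\phi_j$ does not depend on $\mu$. We replace the shifts by $\E(s_j)$ one at a
time, beginning with the last. All the operators are contractions, so by
\eqref{eq:mult} each replacement changes the final state by at most
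$2\|\min(1,s_j|q|^2/\mu)\tilde\phi_j\|$. The Cauchy-Schwarz inequality gives
\begin{equation}
  \sum_{k=1}^2\int d^4x\,\big|\varrho_k-\varrho_k^{\rm sh}\big|
  \le4\sum_{j=1}^3\big\|\min\big(1,s_j|q|^2/\mu\big)\,\tilde\phi_j\big\| .
  \label{eq:error}
\end{equation}
By dominated convergence the right-hand side vanishes for $\mu\to\infty$, for
every envelope and for arbitrarily sharp regions $\Omega_\ell$. Afterwards we may
let the vectors $s_ju$ approach given positive multiples of $(1,1,0,0)$, because
translations are strongly continuous. For a profile which factorizes in $x^2,x^3$
and for regions independent of these coordinates, integration over $x^2,x^3$ then
gives the densities of Ref.~\cite{GGL}. They are therefore \emph{the
short-wavelength, ultrarelativistic limit of a covariant evolution which is
exactly causal at every wavelength.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
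\section{Discussion}
\label{sec:disc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The evolution \eqref{eq:free} damps the spacelike momenta. We first show that
this cannot be avoided, and then calculate how large the loss has to be.

\subsection{The lossless case}

For a lossless step the left-hand side of the sum rule \eqref{eq:sum} vanishes.
The integrand is a sum of two nonnegative terms, $1-\|\mathbf g(m)\|^2$ and
$\|\mathbf g(m)-\mathbf g(iy)\|^2$, so $\mathbf g$ is constant for every $\xi$. It
follows that \emph{a lossless covariant step either consists of constant matrices
acting on the channels, or allows a shutter to change the probability of an
earlier click.} The second possibility applies to the Stueckelberg evolution
$e^{is\,\hat p\cdot\hat p}$, $s\neq0$ \cite{Horwitz}, and to every lossless
covariant random process which moves the particle. The choice and the click are
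both localized in time, so the difficulty remains if causality is demanded only
between localized events, as proposed in Ref.~\cite{GGL}.

In the PEv model the evolution operators are often taken to be spectral
projections of a generator \cite{PEv,Clock}. For two alternatives and a generator
which is a function of the momentum, the size of the backward signal can be found
exactly. Let $\Pi_S$ project onto a measurable set $S$ of four-momenta. We assume
that, for a set of $\vec p$ of positive measure, both $S$ and its complement
contain a set of values of $p_0$ of positive measure. A mass window and the
half-space $p_0>0$ are examples. Covariance is not needed here.

Put $P=P(t\le0)$ and $Z=2\Pi_S-1$. After the step $\{\Pi_S,1-\Pi_S\}$ the
probability of a click at $t\le0$ is the expectation value of
$O=\frac12(P+ZPZ)$. The choice, made before this step, is whether to apply the
phase $\pi$ at $t>0$, i.e., the device $G=2P-1$. We have
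\begin{equation}
  O-GOG=X+X^\dagger,\qquad X=PZPZ(1-P),\qquad XX^\dagger=Y^2-Y^4,
\end{equation}
with $Y=PZP$. The operator $X$ maps the range of $1-P$ to the range of $P$, so
$\|X+X^\dagger\|=\|X\|$. At fixed $\vec p$ the operator $Y$ is a Toeplitz operator
whose symbol takes the values $\pm1$. By the Hartman-Wintner theorem
\cite{Hartman}, the spectrum of a Toeplitz operator with a bounded real symbol is
the whole interval between the essential infimum and the essential supremum of
the symbol. For a set of $\vec p$ of positive measure this interval is $[-1,1]$,
and so $\|Y^2-Y^4\|=1/4$. We obtain
\begin{equation}
  \sup_{\|\Psi\|=1}\big|\Prob'(t\le0)-\Prob(t\le0)\big|=\frac12 ,
\end{equation}
independently of the set $S$.

The dimension of spacetime is essential for the classification. In two
dimensions no boost leaves a spacelike vector fixed, and the operators
\begin{equation}
  \E_\pm=\Big(\frac{e^{\pm\pi}}{2\cosh\pi}\Big)^{1/2}\,
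  (\hat p^0-\hat p^1+i0)^{\pm i}
\end{equation}
give a counterexample. They are $H^\infty$ functions of $p^0-p^1$, so their kernels
are supported on the ray $t=x\ge0$. A boost multiplies each of them by a phase.
Finally, $|\zeta^{\pm i}|^2=e^{\mp2\arg\zeta}$ shows that
$\E_+^\dagger\E_++\E_-^\dagger\E_-=1$ for both signs of $p^0-p^1$. This step is
retarded, covariant, lossless and nontrivial. The obstruction is thus absent in
the two-dimensional setting of Ref.~\cite{GGL}.

\subsection{The absorbing case}

We ask with what probability a given state $\Psi$ can be carried to late times by
any covariant retarded step. A sequence of such steps is again a step of this
kind. Let $\Pi$ project onto the timelike momenta.

The column of matrices $(g_\nu(z))_\nu$ has norm at most one in $\Cx_+$. By the
Cauchy estimate its derivative at $z=iy$ has norm at most $1/y$. Let $\tilde\Phi$
be smooth and compactly supported in the spacelike region, where
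$y=\sqrt{-p\cdot p}$ and $|\partial y/\partial p_0|=|p_0|/y$. The time operator
acts as $\hat t=-i\,\partial/\partial p_0$, so
\begin{equation}
  \|\hat t\,V\Phi\|\le\|\hat t\,\Phi\|+\|p_0\,y^{-2}\tilde\Phi\|=:C_\Phi ,
\end{equation}
and $C_\Phi$ does not depend on the step. For $t_*>0$ it follows that
\begin{equation}
  \|P(t>t_*)V\Psi\|\le\|\Pi\Psi\|+\|(1-\Pi)\Psi-\Phi\|+C_\Phi/t_* .
\end{equation}
The middle term can be made arbitrarily small by the choice of $\Phi$.

For the opposite inequality we use $\E(s)$ with $s\to\infty$. The norm
$\|\E(s)\Psi\|$ tends to $\|\Pi\Psi\|$ by dominated convergence, while
$P(t\le t_*)\E(s)\Psi$ tends to zero by Eq.~\eqref{eq:delay}. Together the two
estimates give
\begin{equation}
  \lim_{t_*\to\infty}\ \sup_V\ \|P(t>t_*)V\Psi\|^2=\|\Pi\Psi\|^2 ,
  \label{eq:trans}
\end{equation}
where the supremum runs over all covariant retarded steps. \emph{The best
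transmission over long times equals the probability that the momentum is
timelike, and the evolution \eqref{eq:free} reaches it.}

\subsection{Other examples}

\textit{Scenario 1:} BS$_1$ is absent and BS$_2$ is inserted at the time $t_c$.
Equation~\eqref{eq:rho2} reduces to $\varrho_2=\frac12|A_{01}|^2$. By
Eq.~\eqref{eq:QVQ} the second detector clicks in a region $D$ with the probability
\begin{equation}
  \Prob(D,2)\le\tfrac12\big\|P\big(\Omega_2\cap J^-(D)\big)\E(s_1)\psi\big\|^2 ,
\end{equation}
and by Eq.~\eqref{eq:delay} it is silent until $t_c+s_3$. This holds for every
temporal profile, symmetric or not.

\medskip\noindent
\textit{Scenario 2:} The envelope $\gamma$ is real, for instance a box, a Gaussian,
or a one-sided exponential tail, and the carrier momentum $\omega\eta$ is exactly
null, $\eta=(1,1,0,0)$. For $p=\omega\eta+q$ we have
$p\cdot p=2\omega\,\eta\cdot q+q\cdot q$. Since
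$|\tilde\gamma(-q)|=|\tilde\gamma(q)|$, dominated convergence gives
\begin{equation}
  \lim_{\omega\to\infty}\|\Pi\Psi\|^2
  =\int_{\eta\cdot q>0}d^4q\,|\tilde\gamma(q)|^2=\frac12 .
\end{equation}
By Eq.~\eqref{eq:trans} only one half of such a packet can survive a long flight.
For this reason the light cone was approached from the inside in
Sec.~\ref{sec:MZ}.

\medskip\noindent
\textit{Scenario 3:} The state $\Psi=e^{-i\mu u\cdot x}\phi(x)$ arrives at BS$_2$,
which is inserted suddenly at the laboratory time $t=0$. The envelope $\phi$ is a
Schwartz function. We keep $\phi$ and $u=(u_0,\vec u)$ fixed and let
$\mu\to\infty$. The outgoing state is
\begin{equation}
  \Psi'=\Psi+\theta(t)\,e^{-i\mu u\cdot x}\chi(x),\qquad \chi=(\hat B_2-1)\phi .
\end{equation}
By Eq.~\eqref{eq:trans} the smallest possible loss in a subsequent long flight is
$\mathcal L=\|(1-\Pi)\Psi'\|^2$.

Put again $p=\mu u+q$, now in the laboratory frame. The distance from $\mu u$ to
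the spacelike region is proportional to $\mu$, so the contribution of $\Psi$
decreases faster than any power of $\mu$. The same is true for the contribution of
$|\vec q|>\sqrt\mu$, by the Plancherel theorem in time. Let $\hat\chi(t,\vec q)$
be the spatial Fourier transform of $\chi$. Two integrations by parts give
\begin{equation}
  \widetilde{\theta\chi}(q)=\frac{i\,\hat\chi(0,\vec q)}{\sqrt{2\pi}\,q_0}
  +O(q_0^{-2}),
\end{equation}
with a remainder which decreases rapidly in $\vec q$. For $|\vec q|\le\sqrt\mu$ the
momentum is spacelike when $q_0$ lies between the two values
$-\mu(u_0\pm|\vec u|)+O(\sqrt\mu)$. Since $u_0^2-|\vec u|^2=1$, the integral of
$q_0^{-2}$ over this interval is $2|\vec u|/\mu+O(\mu^{-3/2})$. Using
$(\hat B_2-1)^\dagger(\hat B_2-1)=2-\sqrt2$ we find
\begin{equation}
  \mathcal L=\frac{(2-\sqrt2)\,|\vec u|}{\pi\mu}
  \int d^3x\,|\phi(0,\vec x)|^2+O(\mu^{-3/2}).
  \label{eq:loss}
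\end{equation}
The integral is the temporal probability density at the moment of the choice. For
a Gaussian density with the standard deviation $\Delta t$, cut at its maximum, it
equals $1/(\sqrt{2\pi}\,\Delta t)$. The loss is then inversely proportional to the
temporal width. A rigid shift gives no loss at all.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closing remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The explanation of the delayed choice by the temporal overlap reaches well beyond
rigid shifts. It holds for any number of devices and any switching profiles,
provided that the evolution steps are retarded, and it fails otherwise. Among the
covariant steps in four dimensions the retarded ones are exactly the bounded
analytic functions of the mass. They contain an essentially unique free motion,
which reproduces the probabilities of Ref.~\cite{GGL} in the limit described by
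Eq.~\eqref{eq:error}. At the same time, a step which moves the particle cannot be
at once covariant, causal and lossless.

These statements concern linear evolutions of one particle on the full space
$L^2(\R^4)\otimes\Cx^n$. They do not exclude lossless causal steps which depend on
a preferred vector, supplied by the apparatus or by an infinite-dimensional
intrinsic space. Polarization and systems of many particles also need a separate
treatment. We have not proposed a mechanism for the absorption of spacelike
momenta, and we do not claim that the loss \eqref{eq:loss} occurs in nature. It is
what a covariant and causal version of the one-particle model has to predict, and
its absence in an experiment would rule that version out.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
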